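\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}

\title{Mixing thresholds for vertex colorings of $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reconfiguration graph $\R_k(G)$ has the $k$-colorings of a graph $G$ as its vertices, two of them being adjacent when they disagree at a single vertex. For $t\geq4$ and $t+1\leq k\leq\binom t2$, Lei, Ma, Miao, Shi and Wang found a $t$-chromatic $P_5$-free graph $G$ with $\R_k(G)$ disconnected. They asked whether such graphs also exist for $k>\binom t2$.

We prove that for $t=4$ and $t=5$ there are none, which completes the classification for all $P_5$-free graphs of chromatic number at most five. For every $t\geq2$ we prove that there are none once $k>t^{3\log_2t}$. For $2K_2$-free graphs we settle the whole range: given $k\geq t+1$, the graph $\R_k(G)$ is connected for all $t$-chromatic $2K_2$-free graphs $G$ if and only if $k>\binom t2$, and its diameter is then at most $(2t+2)|V(G)|$.

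\medskip
\noindent\textbf{Keywords:} reconfiguration graphs; $P_5$-free graphs; $2K_2$-free graphs; $k$-mixing
\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether one solution of a combinatorial problem can be turned into another by small changes, with every intermediate object again a solution. The surveys \cite{Heuvel,Nishimura} describe the area. Here the solutions are vertex colorings.

Graphs are finite and simple, and colorings are proper. A \emph{$k$-coloring} takes its colors from $[k]=\{1,\ldots,k\}$ and need not use all of them. The \emph{reconfiguration graph} $\R_k(G)$ has the $k$-colorings of $G$ as vertices, and two colorings are adjacent when they disagree at exactly one vertex. The graph $G$ is \emph{$k$-mixing} if $\R_k(G)$ is connected. A coloring is \emph{frozen} if it is an isolated vertex of $\R_k(G)$. A graph is \emph{$H$-free} if it has no induced copy of $H$. We write $P_\ell$ for the path on $\ell$ vertices and $2K_2$ for the disjoint union of two edges.

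A $P_4$-free graph $G$ is $k$-mixing for every $k>\chi(G)$ \cite{BB}. In contrast, for all $k>t\geq2$ some $t$-chromatic $P_6$-free graph is not $k$-mixing \cite{BB,CHJ,Lei}. The $P_5$-free graphs lie between these extremes. The following result is trivial for $t=1$. It is due to Bonamy et al.\ for $t=2$, and to Lei, Ma, Miao, Shi and Wang for $t=3$.

\begin{thm}[\cite{BJLPP,Lei}]\label{small}
For $t\leq3$, every $t$-colorable $P_5$-free graph is $k$-mixing for all $k\geq t+1$.
\end{thm}

Feghali and Merkel \cite{FM} showed that this fails for $t=7$, and Lei et al.\ showed that it fails for every $t\geq4$ over a quadratic range of $k$.

\begin{thm}[\cite{Lei}]\label{lower}
If $t\geq4$ and $t+1\leq k\leq\binom t2$, then some $t$-chromatic $P_5$-free graph has a frozen $k$-coloring, and so is not $k$-mixing.
\end{thm}

They left the remaining range as a problem; see also \cite{WL}.

\begin{problem}[\cite{Lei}]\label{prob}
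Given $t\geq4$ and $k>\binom t2$, is there a $t$-chromatic $P_5$-free graph that is not $k$-mixing?
\end{problem}

Let $f(t)$ be the least integer $m\geq t$ such that every $t$-colorable $P_5$-free graph is $k$-mixing for all $k>m$. The function $f$ is nondecreasing. The theorems above give $f(t)=t$ for $t\leq3$ and $f(t)\geq\binom t2$ in general.

That $f(t)$ is finite can already be deduced from two older results. Every graph is $k$-mixing when $k$ exceeds its Grundy number \cite{BB}, and the Grundy number of a $P_5$-free graph is bounded in terms of its clique number \cite{KPT}. We know of no subexponential bound obtainable in this way, and no value of $f(t)$ with $t\geq4$ seems to have been determined. Our first result answers Problem~\ref{prob} for its two smallest values of $t$.

\begin{thm}\label{main1}
Let $t\in\{4,5\}$. Every $t$-colorable $P_5$-free graph is $k$-mixing for all $k>\binom t2$. Hence $f(4)=6$ and $f(5)=10$.
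\end{thm}

Our second result is a quasi-polynomial bound for every $t$.

\begin{thm}\label{main2}
Let $t\geq2$. Every $t$-colorable $P_5$-free graph is $k$-mixing for all $k>t^{3\log_2t}$.
\end{thm}

Every $2K_2$-free graph is $P_5$-free, and the examples of \cite{FM} and of Theorem~\ref{lower} all lie in this subclass. Belavadi, Cameron and Hildred \cite{BCH} also constructed $t$-chromatic $2K_2$-free graphs with frozen $(t+1)$-colorings for all $t\geq4$. Echeverr\'ia and Henderschedt \cite{EH} recently proved that a $(2K_2,K_4)$-free graph $G$ is $k$-mixing for all $k>\chi(G)$. For $2K_2$-free graphs we decide every pair $(t,k)$.

\begin{thm}\label{main3}
Let $k\geq t+1$. All $t$-chromatic $2K_2$-free graphs are $k$-mixing if and only if $k>\binom t2$. In that case $\R_k(G)$ has diameter at most $(2t+2)|V(G)|$ for each such graph $G$.
\end{thm}

We do not determine $f(t)$ for $t\geq6$. For these $t$, Problem~\ref{prob} remains open for general $P_5$-free graphs in the range $\binom t2<k\leq t^{3\log_2t}$.

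Several of our tools have precedents. Freeing a color, giving it to a class of an optimal coloring and then using induction is a standard method; see for instance \cite{EH}. Replacing modules by cliques was used for recoloring by Belavadi, Cameron and Sintiari \cite{BCS}. Our use of cutsets in Theorem~\ref{main2} is modeled on the quasi-polynomial bound of Scott, Seymour and Spirkl \cite{SSS} for the chromatic number of $P_5$-free graphs.

Section~\ref{preli} collects notation and basic lemmas. Theorems~\ref{main1}, \ref{main2} and \ref{main3} are proved in Sections~\ref{sec1}, \ref{sec2} and \ref{sec3}, and the last section states what is left open.

\section{Preliminaries}\label{preli}

Let $X\subseteq V(G)$. We write $\chi(X)$ for $\chi(G[X])$, $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N_X(v)$ for $N(v)\cap X$. The set $X$ is \emph{connected} if $G[X]$ is. A vertex $v\notin X$ is \emph{complete} to $X$ if $N_X(v)=X$, \emph{anticomplete} to $X$ if $N_X(v)=\emptyset$, and \emph{mixed} on $X$ otherwise. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{module} is a nonempty set on which no vertex is mixed. Two distinct vertices are \emph{twins} if they have the same closed neighborhood. Two sets \emph{cross} if they intersect and neither contains the other.

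Fix a coloring $\phi$. A vertex \emph{sees} a color if one of its neighbors has it, and a color is \emph{absent} from $X$ if it is not in $\phi(X)$. Suppose that a set $U$ is colored from a set $C$ of colors that are absent from $N(U)$. Then every recoloring sequence of $G[U]$ within $C$ is also one of $G$. We use this without comment.

If $X$ is independent, a vertex $x\in X$ is \emph{tight} if it sees every color in $\phi(X)\setminus\{\phi(x)\}$. A vertex of $X$ that is not tight can be moved to another color of $\phi(X)$. So if $\phi$ minimizes $|\phi(X)|$ in its component of $\R_k(G)$, then every color of $\phi(X)$ is carried by a tight vertex.

The next three facts are folklore.

\begin{lem}\label{basic}
Let $G$ be $P_5$-free.
\begin{enumerate}
\item[(i)] No vertex is mixed on each of two anticomplete connected sets.
\item[(ii)] If $X$ is independent, $w,w'\notin X$, and $N_X(w)$ and $N_X(w')$ cross, then $w$ and $w'$ are adjacent.
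\item[(iii)] Let $A$ be a connected set or a module. Deleting $A$ and adding a new clique whose vertices have neighborhood $N(A)$ outside the clique gives a $P_5$-free graph.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Such a vertex $v$ is adjacent to exactly one end of an edge in each of the two sets. These two edges and $v$ induce a $P_5$.

(ii) Otherwise $xwzw'x'$ is an induced $P_5$, where $z\in X$ is adjacent to both vertices, $x\in X$ only to $w$, and $x'\in X$ only to $w'$.

(iii) An induced $P_5$ has no twins, so it would contain exactly one new vertex $v$. If $v$ is an end of the path or $A$ is a module, replace $v$ by a suitable vertex of $A$. Otherwise replace $v$ by the interior of a shortest path through $A$ between its two neighbors. In both cases $G$ has an induced path on at least five vertices.
\end{proof}

A \emph{separation} is a pair $(A,B)$ of anticomplete connected sets, each with at least two vertices, such that no vertex can be added to $A$ or $B$ while keeping these properties. We call $A$ and $B$ its \emph{sides}. Any two anticomplete connected sets with at least two vertices each extend to a separation. By maximality $N(A)=N(B)$. This set $\Sigma$ is the \emph{separator}, and $A$ and $B$ are components of $G-\Sigma$. In a $P_5$-free graph, Lemma~\ref{basic}(i) gives the following properties, which we use throughout.
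\begin{itemize}
\item Every vertex of $\Sigma$ is complete to $A$ or to $B$.
\item In any coloring, a color that appears on both sides is absent from $\Sigma$.
\item If no vertex is complete to $B$, then $A$ is a module.
\end{itemize}

Let $V_1,\ldots,V_t$ be a partition of $V(G)$ into independent sets, possibly empty. A coloring is \emph{aligned} with it if its color classes are exactly the nonempty sets $V_i$. The following is a form of the renaming lemma of \cite{BB}.

\begin{lem}\label{rename}
If $k>t$, then any two aligned $k$-colorings are joined by a path in $\R_k(G)$ along which each vertex is recolored at most twice.
\end{lem}

\begin{proof}
Move a class to its target color whenever that color is unused. When no such move is possible, the wrongly colored classes hold each other's targets and so form cycles. Move one class of a cycle to an unused color. The whole cycle can then be corrected, and we repeat.
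\end{proof}

Suppose that $f(t-1)$ is finite and $k\geq f(t-1)+2$, so that $k>t$. A \emph{minimal $(t,k)$-counterexample} is a $t$-colorable $P_5$-free graph that is not $k$-mixing, has as few vertices as possible, and subject to this has as many edges as possible.

\begin{lem}\label{minimal}
Let $G$ be a minimal $(t,k)$-counterexample. Then $G$ is connected, and $\R_k(G)$ has a component $\K$ all of whose colorings use all $k$ colors. The following hold for every $\phi\in\K$.
\begin{enumerate}
\item[(i)] If $\chi(G-X)\leq t-1$, then at most $f(t-1)$ colors are absent from $X$.
\item[(ii)] Let $A$ be a connected set or a module with $\phi(A)\cap\phi(N(A))=\emptyset$. Replace $A$ by a clique of size $|\phi(A)|$ as in Lemma~\ref{basic}(iii). If the resulting graph $G'$ is $t$-colorable, then $A$ is both a clique and a module of $G$.
\item[(iii)] Let $M$ be a module. If $\chi(M)\leq3$, or if more than $f(\chi(M))$ colors are absent from $N(M)$, then $M$ is a clique.
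\end{enumerate}
\end{lem}

\begin{proof}
A disjoint union of $k$-mixing graphs is $k$-mixing, so $G$ is connected. Let $V_1,\ldots,V_t$ be the classes of a $t$-coloring. If a $k$-coloring misses a color, we can give that color to $V_1$. Since $G-V_1$ is $(k-1)$-mixing, we can then reach an aligned coloring. By Lemma~\ref{rename}, all colorings that miss a color therefore lie in one component. Let $\K$ be any other component.

(i) Let $C$ be the set of colors absent from $X$. The vertices colored from $C$ induce a $(t-1)$-colorable graph. If $|C|>f(t-1)$, we can recolor them with only $t-1$ colors of $C$, and this frees a color.

(ii) Map each color class of $A$ to its own vertex of the new clique, and fix all other vertices. This is a homomorphism $\pi:G\to G'$, and $\phi=\phi'\circ\pi$ for a $k$-coloring $\phi'$ of $G'$. If the conclusion fails, then $G'$ has fewer vertices than $G$, or equally many vertices and more edges. So $G'$ is $k$-mixing, and $\phi'$ can be transformed into a coloring that misses a color. A step that recolors $v$ is simulated in $G$ by recoloring the independent set $\pi^{-1}(v)$ one vertex at a time. This contradicts $\phi\in\K$.

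(iii) The set $C$ of colors absent from $N(M)$ contains $\phi(M)$. By the hypothesis and Theorem~\ref{small}, either $|C|=\chi(M)$ or $G[M]$ is $|C|$-mixing. So we may assume that $|\phi(M)|=\chi(M)$. Replacing $M$ by a clique of this size does not increase the chromatic number, and (ii) applies.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec1}

\subsection{Prerequisites}

\begin{lem}\label{twocolors}
Let $G$ be $P_5$-free, and let $P$ be a connected set that induces a bipartite graph. If two colors $c,d$ are absent from $N(P)$, then by recoloring vertices of $P$ we can reach a coloring that uses only $c$ and $d$ on $P$.
\end{lem}

\begin{proof}
Let $P_1,P_2$ be the parts of $P$. Suppose that one edge of $G[P]$ has color $c$ in $P_1$ and $d$ in $P_2$, while another has $d$ in $P_1$ and $c$ in $P_2$. These edges are anticomplete, so they extend to a separation of $G[P]$. A vertex of its separator lies in a triangle, which is impossible. By symmetry we may thus assume that there is no edge of the second kind. Give color $c$ to the vertices of $P_1$ colored $d$. Then give $d$ to all of $P_2$, and finally give $c$ to all of $P_1$.
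\end{proof}

Let $\phi$ and $\alpha$ be two colorings of $G$. A set $Y$ is \emph{rainbow} if its vertices have the same $\alpha$-color and distinct $\phi$-colors, and each of them sees under $\phi$ the colors of all the others. Subsets of rainbow sets are rainbow. Put
\[
W(Y)=\{w\in N(Y):\phi(w)\in\phi(Y)\}.
\]
Every vertex of $W(Y)$ has both a neighbor and a non-neighbor in $Y$. A \emph{$Y$-split} is a pair of anticomplete connected sets $A,B$, each meeting $Y$, with $|\phi(A)\cap\phi(B)\cap\phi(Y)|\geq2$. It is \emph{strong} if also $|\alpha(A)\cap\alpha(B)|\geq2$.

\begin{lem}\label{count}
Let $G$ be $P_5$-free and let $Y$ be a rainbow set with $|Y|\geq2$. If there is no strong $Y$-split, then $|\alpha(W(Y))|\geq|Y|$.
\end{lem}

\begin{proof}
We use induction on $|Y|$. In this proof, ``color'' on its own refers to $\phi$.

\medskip
\textbf{Case 1.} There is a $Y$-split.

Let $c,d\in\phi(Y)$ appear on both of its sets, and extend it to a separation with separator $\Sigma$. The colors $c,d$ and the $\alpha$-color of $Y$ are absent from $\Sigma$. Let $Z_1,\ldots,Z_m$, where $m\geq2$, be the components of $G-\Sigma$ that meet $Y$, and put $Y_i=Y\cap Z_i$. Each $Z_i$ contains both $c$ and $d$, because a vertex of $Y$ has or sees each of them.

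If $|Y_i|\geq2$, let $W_i=W(Y_i)$. If $|Y_i|=1$, let $W_i$ consist of one neighbor of $Y_i$ colored $c$ or $d$. Then $W_i\subseteq W(Y)$, and $|\alpha(W_i)|\geq|Y_i|$ by induction. Each vertex of $W_i$ either lies in $Z_i$, or lies in $\Sigma$ and is mixed on $Y_i$. It suffices to show that the sets $\alpha(W_i)$ are pairwise disjoint.

Suppose that $w\in W_i$ and $w'\in W_j$ have the same $\alpha$-color, where $i\neq j$. They are distinct: if both lie in $\Sigma$, their colors are in the disjoint sets $\phi(Y_i)$ and $\phi(Y_j)$. So they are nonadjacent. As $(Z_i\cup\{w\},Z_j\cup\{w'\})$ is not a strong $Y$-split, we may assume that $w$ has a neighbor in $Z_j$. Then $w$ is mixed on $Z_i$, and hence complete to $Z_j$. It follows that $w'\notin Z_j$, so $w'$ is mixed on $Y_j$.

If $w'$ is anticomplete to $Z_i$, then $w$ is mixed on both $Z_i$ and $Z_j\cup\{w'\}$, contrary to Lemma~\ref{basic}(i). Otherwise $w'$ is complete to $Z_i$. Then $N_Y(w)$ and $N_Y(w')$ cross, contrary to Lemma~\ref{basic}(ii).

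\medskip
\textbf{Case 2.} There is no $Y$-split.

For $x\in Y$ and $c\in\phi(Y)\setminus\{\phi(x)\}$, a \emph{$c$-top at $x$} is a neighbor $w$ of $x$ colored $c$ with $N_Y(w)$ maximal. By Lemma~\ref{basic}(ii), $N_Y(w)$ contains $N_Y(u)$ for every neighbor $u$ of $x$ colored $c$.

We claim that a $c$-top $w$ and a $d$-top $w'$ at $x$ are adjacent whenever $c\neq d$. Otherwise we may assume that $N_Y(w)\subseteq N_Y(w')$. The vertex $y\in Y$ of color $d$ is then adjacent to neither $w'$ nor $w$. Let $u$ be a neighbor of $y$ colored $c$. Since $y\notin N_Y(w)$, the vertex $u$ is not adjacent to $x$. It is not adjacent to $w'$, as otherwise $yuw'xw$ is an induced $P_5$. Thus $(\{x,w,w'\},\{y,u\})$ is a $Y$-split, a contradiction.

So at every $x\in Y$ the tops contain a clique of size $|Y|-1$. If the lemma fails, each such clique uses every color of $\alpha(W(Y))$. Take distinct $x,x'\in Y$, and let $w$ be a $\phi(x')$-top at $x$. For some $d\neq\phi(x')$ there is a $d$-top $w'$ at $x'$ with $\alpha(w')=\alpha(w)$. Note that $w$ is adjacent to neither $x'$ nor $w'$.

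If $d=\phi(x)$, then $(\{x,w\},\{x',w'\})$ is a $Y$-split. Otherwise let $u$ be a $d$-top at $x$, so that $u$ is adjacent to $w$. If $w'x$ or $ux'$ were an edge, then $N_Y(u)=N_Y(w')$, and $w'$ would be a $d$-top at $x$ that is not adjacent to $w$. Hence $(\{x,w,u\},\{x',w'\})$ is a $Y$-split. Both outcomes are contradictions.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

The lower bounds on $f(4)$ and $f(5)$ come from Theorem~\ref{lower}. We prove the upper bounds by one argument, applied first with $t=4$ and then with $t=5$. Thus we know that $f(t-1)=\binom{t-1}2$. Let $k>\binom t2$, so that $k-f(t-1)\geq t$. Suppose that $G$ is a minimal $(t,k)$-counterexample, and let $\K$ be given by Lemma~\ref{minimal}. Fix a $t$-coloring $\alpha_0$ of $G$.

\begin{claim}\label{modules}
Every module $M\neq V(G)$ is a clique, and so its vertices are pairwise twins.
\end{claim}

\begin{proof}
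As $G$ is connected, some vertex is complete to $M$, so $\chi(M)\leq t-1$. By Lemma~\ref{minimal}(iii) we may assume that $t=5$ and $\chi(M)=4$. Then $\alpha_0$ is constant on $N(M)$. Choose $\phi\in\K$ with $|\phi(N(M))|$ minimum.

Suppose that $|\phi(N(M))|\geq5$. Five tight vertices of $N(M)$ with distinct colors form a rainbow set $Y$ for $\phi$ and $\alpha_0$. Since $|\alpha_0(W(Y))|\leq4$, Lemma~\ref{count} gives a $Y$-split. Each vertex of $M$ has a neighbor in both of its sets, so it lies in neither and is complete to one of them. That set contains an edge and lies in $N(M)$, which is independent, a contradiction.

Hence at least $k-4>f(4)$ colors are absent from $N(M)$, and Lemma~\ref{minimal}(iii) applies.
\end{proof}

Let $\mathcal A$ be the set of $t$-colorings obtained from $\alpha_0$ by permuting colors within classes of twins. A side of a separation contains all twins of its vertices, so it receives the same set of colors under every $\alpha\in\mathcal A$. Call a separation \emph{heavy} if neither side is a module, each side has at least three $\alpha$-colors, and at least two $\alpha$-colors appear on both sides.

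If there is a heavy separation, choose one, $(A,B)$, with $|B|$ maximum. Let $\Sigma$ be its separator, let $s_0$ be a vertex mixed on $A$, and put $o=\alpha_0(s_0)$. If there is none, put $o=1$. Now choose $\alpha\in\mathcal A$ and $\phi\in\K$ so that
\[
R=\phi(X),\qquad\text{where }X=\alpha^{-1}(o),
\]
is as small as possible. By Lemma~\ref{minimal}(i), $|R|\geq t$.

Every color $c\in R$ is carried by a tight vertex of $X$ that has no twin colored from $R$. Otherwise, move each vertex of $X$ of color $c$ that is not tight to another color of $R$. For each remaining vertex of $X$ of color $c$, exchange its $\alpha$-color with that of a twin colored from $R$. Distinct vertices of $X$ lie in distinct classes of twins, so these changes are compatible, and they remove $c$ from $R$ without adding a color.

Choose one such vertex for each $c\in R$. They form a rainbow set $Y$ with $\phi(Y)=R$. Call a separation \emph{good} if it is a strong $Y$-split. Since $|\alpha(W(Y))|\leq t-1<|Y|$, Lemma~\ref{count} shows that a good separation exists.

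\begin{claim}\label{heavy}
A proper subset of $V(G)$ that meets $Y$ and contains two colors of $R$ is not a module. Every good separation is heavy.
\end{claim}

\begin{proof}
The first statement follows from Claim~\ref{modules} and the choice of $Y$. So no side of a good separation is a module. Suppose that a side $A'$ has only two $\alpha$-colors. These appear on both sides, so they are absent from $N(A')$. Two colors of $R$ are absent from $N(A')$ under $\phi$, and by Lemma~\ref{twocolors} we can recolor $A'$ with them. Replacing $A'$ by an edge keeps the graph $t$-colorable. So $A'$ is a module by Lemma~\ref{minimal}(ii), a contradiction.
\end{proof}

In particular $(A,B)$ exists. Let $s$ be the vertex with $\alpha(s)=o$ among $s_0$ and its twins. It is mixed on $A$, hence complete to $B$, and so $Y\cap B=\emptyset$. The set $T=B\cup\{s\}$ is connected and has at least four $\alpha$-colors.

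\begin{claim}\label{maxB}
Let $(A'',B'')$ be a separation such that $T\subseteq B''$, and $A''$ meets $Y$ and contains two colors of $R$. Then $A''$ has only two $\alpha$-colors.
\end{claim}

\begin{proof}
By Claim~\ref{heavy}, $A''$ is not a module. Neither is $B''$, because $s$ has a neighbor in $A$ and so is not a twin of a vertex of $B$. If $A''$ had three or more $\alpha$-colors, the sides would share at least $3+4-t\geq2$ of them. The separation would then be heavy with $|B''|>|B|$.
\end{proof}

\begin{claim}\label{structure}
Let $(A',B')$ be a good separation with separator $\Sigma'$. Then $A_0=A\setminus\Sigma'$ and $B_0=B\setminus\Sigma'$ are nonempty. After possibly exchanging $A'$ and $B'$, we have
\[
A'=A_0\cup U\qquad\text{and}\qquad B'=B_0\cup S,
\]
where $U\subseteq\Sigma$ is nonempty and complete to $A$, and $S\subseteq\Sigma$ contains $s$ and is complete to $B$. Moreover, some vertex of $U$ has a neighbor in $B$, and some vertex of $A\cap\Sigma'$ is complete to $A'$.
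\end{claim}

\begin{proof}
Suppose that $D\subseteq\Sigma'$ for some $D\in\{A,B\}$. The vertices complete to a given side of $(A',B')$ have at most $t-3\leq2$ colors under $\alpha$, while $D$ has at least three. So $D$ contains a vertex complete to $A'$ and a vertex complete to $B'$, and hence $A'\cup B'\subseteq\Sigma$. The $\alpha$-colors common to $A'$ and $B'$ are absent from $D$, so there are at most two of them. Thus $A'\cup B'$ has at least four $\alpha$-colors. But $\Sigma$ has at most $t-2\leq3$, a contradiction. So $A_0$ and $B_0$ are nonempty.

Since $o$ appears on both $A'$ and $B'$, we have $s\notin\Sigma'$. The component $Z$ of $G-\Sigma'$ that contains $s$ also contains $B_0$. Let $Z'\in\{A',B'\}$ be different from $Z$. It is disjoint from $T$, and by Claims~\ref{heavy} and \ref{maxB} it is not anticomplete to $T$. So some $u\in Z'$ has a neighbor $b\in B\cap\Sigma'$. Then $u\in\Sigma$ and $u$ is anticomplete to $B_0$, so $u$ is complete to $A$. Therefore $A_0\subseteq Z'$. It follows that only one of $A',B'$ differs from $Z$, and we may assume that $A'=Z'$ and $B'=Z$.

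The vertex $b\in\Sigma'$ is anticomplete to $A_0\subseteq A'$, so it is complete to $B'$. Hence $B'\subseteq B\cup\Sigma$. A neighbor $a\in A$ of $s$ cannot lie in $A'$, so $a\in\Sigma'$. It is anticomplete to $B_0\subseteq B'$, so it is complete to $A'$. Hence $A'\subseteq A\cup\Sigma$.

Finally, $U=A'\cap\Sigma$ is anticomplete to $B_0$ and so complete to $A$. Likewise $S=B'\cap\Sigma$ is complete to $B$.
\end{proof}

Claim~\ref{structure} has the following consequence.
\begin{quote}
$(*)$ Both sides of any good separation lie in $A\cup B\cup\Sigma$. On one side every vertex of $Y$ is complete to $B$, and on the other side none is.
\end{quote}

Fix a good separation $(A',B')$, with the notation of Claim~\ref{structure}, and let $c,d\in R$ appear on both of its sides. Put
\[
Y_1=Y\cap A',\qquad Y_2=Y\cap B'\subseteq S,\qquad Y_3=Y\setminus(A'\cup B'),
\]
and let $\Lambda_i=\alpha(W(Y_i))$ for $i\in\{1,2\}$. A strong $Y_i$-split would extend to a good separation violating $(*)$. So Lemma~\ref{count} gives
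\begin{equation}\label{YL}
|Y_i|\leq\max\{1,|\Lambda_i|\}\qquad(i=1,2).
\end{equation}
Let $K=A\cup B\cup A'\cup B'$. This set is connected by Claim~\ref{structure}.

\begin{claim}\label{third}
Either $Y_3=\emptyset$, or else $t=5$, $|Y_3|=1$ and some $\alpha$-color is missing from $\alpha(K)\cup\Lambda_1\cup\Lambda_2$.
\end{claim}

\begin{proof}
Note that $Y\cap\Sigma'=\emptyset$. Let $Z$ be a component of $G-\Sigma'$ that meets $Y_3$. It contains both $c$ and $d$. Every vertex of $\Sigma$ has a neighbor in $A_0$ or $B_0$, so $A\cup B\cup\Sigma\subseteq A'\cup B'\cup\Sigma'$. Hence $Z$ is disjoint from $A\cup B\cup\Sigma$ and anticomplete to $K$.

Extend $(Z,K)$ to a separation $(A'',B'')$. By Claim~\ref{maxB}, $\alpha(A'')=\{o,j\}$ for some $j$. This separation is not heavy, so it is not good, and therefore $j\notin\alpha(B'')$. As $K$ has at least four $\alpha$-colors, we get $t=5$ and $\alpha(K)=\alpha(B'')=[5]\setminus\{j\}$. In particular $j$ does not depend on $Z$. A vertex of $W(Y_1)\cup W(Y_2)$ with $\alpha$-color $j$ would be mixed on $B''$, and hence complete to $A''$, which is impossible. So $j\notin\Lambda_1\cup\Lambda_2$.

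Suppose that $y,y'\in Y_3$ are distinct. If they lie in different components of $G-\Sigma'$, these components form a strong $Y$-split. If both lie in $Z$, let $w$ be a neighbor of $y$ colored $\phi(y')$, and let $w'$ be a neighbor of $y'$ colored $\phi(y)$. Each of $w,w'$ either lies in $A''$, or is mixed on $A''$ and hence complete to $B''$. So $\alpha(w)=\alpha(w')=j$, and $(\{y,w\},\{y',w'\})$ is a strong $Y$-split. In both cases the split extends to a good separation that violates $(*)$.
\end{proof}

Put $q=t-|Y_3|\in\{4,5\}$. Then $|\alpha(K)\cup\Lambda_1\cup\Lambda_2|\leq q$ and $|Y_1|+|Y_2|\geq q$.

\begin{claim}\label{sizes}
Every vertex mixed on $A_0$ is complete to $B\cup S$. Moreover, $|\Lambda_i|\leq2q-7$ for $i=1,2$.
\end{claim}

\begin{proof}
A vertex $v$ mixed on $A_0$ is not in $U$. So it is mixed on $A'$, and hence complete to $B'$. It now has neighbors in both $A$ and $B$, so it lies in $\Sigma$. Being mixed on $A$, it is complete to $B$.

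As $B_0$ is complete to $Y_2$, each vertex of $W(Y_2)$ either lies in $S$, or is mixed on $B'$ and hence complete to $A'$. The set $S$ is complete to $B$, so it has at most $q-4$ colors other than $o$ under $\alpha$. The vertices of $W(Y_2)$ complete to $A'$ have at most $q-3$ colors under $\alpha$. Thus $|\Lambda_2|\leq2q-7$.

Since $U$ is complete to $A_0$, either $Y_1\subseteq U$ or $Y_1\subseteq A_0$. In the first case the same argument applies, and each vertex of $W(Y_1)$ lies in $U$ or is complete to $B'$. In the second case each vertex of $W(Y_1)$ lies in $A_0$ or is mixed on $A_0$. By Claim~\ref{structure}, $A_0$ is complete to an edge between $A\cap\Sigma'$ and $U$, so it has at most $q-3$ colors other than $o$ under $\alpha$. The vertices of $W(Y_1)$ mixed on $A_0$ are complete to $T$, so they have at most $q-4$ colors under $\alpha$. Again $|\Lambda_1|\leq2q-7$.
\end{proof}

If $q=4$, then \eqref{YL} and Claim~\ref{sizes} give $|Y_1|+|Y_2|\leq2$, a contradiction. So $q=t=5$ and $|Y_1|,|Y_2|\leq3$. Hence $|Y_1|,|Y_2|\geq2$, and \eqref{YL} gives
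\begin{equation}\label{five}
|\Lambda_1|+|\Lambda_2|\geq5.
\end{equation}

Since $o\notin\Lambda_1\cup\Lambda_2$, there is a color $p\in\Lambda_1\cap\Lambda_2$. Choose $w_i\in W(Y_i)$ with $\alpha(w_i)=p$. These two vertices are distinct and nonadjacent. If $w_1\notin A'$, then $w_1$ is complete to $B'$, which forces $w_2\notin B'$. Symmetrically, $w_2\notin B'$ forces $w_1\notin A'$. But if $w_1$ is complete to $B'$ and $w_2$ is complete to $A'$, then $N_Y(w_1)$ and $N_Y(w_2)$ cross, contrary to Lemma~\ref{basic}(ii). So $w_1\in A'$ and $w_2\in S$. Thus $\alpha(S)=\{o,p\}$, and $p$ is the only element of $\Lambda_1\cap\Lambda_2$.

Now $B\cup S$ has all five $\alpha$-colors, so $A_0$ is a module by Claim~\ref{sizes}. It is a clique by Claim~\ref{modules}, and therefore $Y_1\subseteq U$. Then $w_1\in U$ and $\alpha(U)=\{o,p\}$.

Take $b\in B_0$, and note that $\alpha(b)\notin\{o,p\}$. Every vertex of $W(Y_1)$ lies in $U$ or is complete to $B'$, so $\alpha(b)\notin\Lambda_1$. Every $w\in W(Y_2)$ lies in $S$ or is complete to $A'$. In the latter case $N_Y(w)$ crosses $N_Y(b)=Y_2$. In both cases $w$ is adjacent to $b$, so $\alpha(b)\notin\Lambda_2$.

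Hence $|\Lambda_1\cup\Lambda_2|\leq3$ and $|\Lambda_1\cap\Lambda_2|=1$, contrary to \eqref{five}. This proves Theorem~\ref{main1}.\qed

\section{Proof of Theorem~\ref{main2}}\label{sec2}

Let $t\geq5$, and assume inductively that $f(t-1)$ is finite. Put
\[
h=\lfloor2t/3\rfloor\qquad\text{and}\qquad m=\max\{f(h),t\}.
\]
Then $2(t-h-1)\leq h$. Also $htm\leq t^2f(h)$, because $h\leq\min\{t,f(h)\}$.

\begin{lem}\label{cheap}
Let $X$ be an independent set in a $t$-colorable $P_5$-free graph $G$. Suppose that every separation whose sides both meet $X$ has a side that is a clique or is $h$-colorable. Then, for any $k$, every component of $\R_k(G)$ contains a coloring with at most $tm$ colors on $X$.
\end{lem}

\begin{proof}
In the given component, choose $\phi$ to minimize the size of $R=\phi(X)$ and, subject to this, the size of the set $H$ of tight vertices of $X$. Then $\phi(H)=R$. Suppose that $|R|>tm$, and fix $z\in H$.

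For each $c\in R\setminus\{\phi(z)\}$, let $w_c$ be a neighbor of $z$ colored $c$ with $N_H(w_c)$ maximal. As $N(z)$ is $(t-1)$-colorable, there is a set $C\subseteq R\setminus\{\phi(z)\}$ with $|C|>m$ such that the vertices $w_c$, $c\in C$, are pairwise nonadjacent. Their neighborhoods in $H$ all contain $z$, so they form a chain by Lemma~\ref{basic}(ii). Let $N_H(w_d)$ be the largest, and take $x\in H$ of color $d$. Then $x$ is adjacent to no $w_c$ with $c\in C$.

For $c\in C\setminus\{d\}$, let $u_c$ be a neighbor of $x$ colored $c$. It is not adjacent to $z$, since otherwise $x\in N_H(u_c)\subseteq N_H(w_c)$. It is not adjacent to $w_e$ for $e\in C\setminus\{c\}$, since otherwise $xu_cw_ezw_c$ is an induced $P_5$. So the connected sets
\[
\{z\}\cup\{w_c:c\in C\}\qquad\text{and}\qquad\{x\}\cup\{u_c:c\in C\setminus\{d\}\}
\]
are anticomplete, and each contains every color of $C$.

Extend them to a separation. Its separator contains no color of $C$, and it contains no vertex of $X$ because both sides meet $X$. Neither side is a clique, as $|C|>t$. So some side $D$ is $h$-colorable. Since $|C|>f(h)$, we can recolor the vertices of $D$ that have colors in $C$, staying within $C$, so that $d$ disappears from $D$.

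No new color appears on $X$, so by minimality the set of colors on $X$ is still $R$. No vertex of $X\cap D$ now has or sees $d$, so none of them is tight, whereas $z$ or $x$ was. The vertices of $X\setminus D$ are anticomplete to $D$ and are unaffected. Thus the number of tight vertices has decreased, a contradiction.
\end{proof}

\begin{lem}\label{rec}
We have $f(t)\leq f(t-1)+t^2f(h)$.
\end{lem}

\begin{proof}
Let $k>f(t-1)+t^2f(h)$. Suppose that $G$ is a minimal $(t,k)$-counterexample, and let $\K$ be given by Lemma~\ref{minimal}.

\begin{claim}\label{light}
Every separation of $G$ has a side that is a clique or is $h$-colorable.
\end{claim}

\noindent\emph{Proof of Claim~\ref{light}.}
Let $(A,B)$ be a separation with separator $\Sigma$ and $\chi(A),\chi(B)>h$. The vertices complete to a set of chromatic number greater than $h$ induce a $(t-h-1)$-colorable graph. So $\Sigma$ is the union of independent sets $X_1,\ldots,X_h$, possibly empty, each complete to $A$ or to $B$.

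Say that $X_i$ is complete to $A$, and let $A',B'$ be anticomplete connected sets that both meet $X_i$. Each vertex of $A$ has a neighbor in both sets, so it lies in neither and is complete to one of them. If $\chi(A'),\chi(B')>h$, this gives $\chi(A)\leq2(t-h-1)\leq h$, a contradiction. Hence in every induced subgraph $G'$ of $G$, the set $X_i\cap V(G')$ satisfies the hypothesis of Lemma~\ref{cheap}.

Start from any coloring in $\K$ and treat $X_1,\ldots,X_h$ in turn. At step $i$, leave untouched all vertices whose color appears on $X_1\cup\cdots\cup X_{i-1}$. Apply Lemma~\ref{cheap} to the rest of the graph, using the remaining colors. We obtain $\phi\in\K$ with $|\phi(\Sigma)|\leq htm\leq t^2f(h)$. So more than $f(t-1)$ colors are absent from $\Sigma$.

By Lemma~\ref{minimal}(i), some component $Z$ of $G-\Sigma$ has $\chi(Z)=t$. By symmetry we may assume that $Z\neq B$. Extend $(B,Z)$ to a separation $(M,Z')$. No vertex is complete to $Z'$, so $M$ is a module. The set $N(M)$ is nonempty and complete to $M\supseteq B$. Hence $\chi(M)\leq t-1$ and $N(M)\subseteq\Sigma$. By Lemma~\ref{minimal}(iii), $M$ is a clique, and therefore so is $B$. This proves the claim.

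\medskip
Let $X$ be a class of a $t$-coloring of $G$. By Claim~\ref{light} and Lemma~\ref{cheap}, some $\phi\in\K$ has $|\phi(X)|\leq tm\leq t^2f(h)$. Then more than $f(t-1)$ colors are absent from $X$, contrary to Lemma~\ref{minimal}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For $2\leq t\leq4$ we have $f(t)\leq6<t^{3\log_2t}$. For $t\geq5$, repeated use of Lemma~\ref{rec} and the monotonicity of $f$ give
\[
f(t)\leq f(4)+(t-4)\,t^2f(\lfloor2t/3\rfloor)\leq t^3f(\lfloor2t/3\rfloor).
\]
Put $L=\log_2t$ and $\delta=\log_2(3/2)$. By induction,
\[
\log_2f(t)\leq3L+3(L-\delta)^2=3L^2-3\bigl((2\delta-1)L-\delta^2\bigr)\leq3L^2,
\]
where the last step uses $L\geq\log_25>2.3>\delta^2/(2\delta-1)$.
\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{sec3}

First let $t+1\leq k\leq\binom t2$, so that $t\geq4$. We recall the construction of \cite{Lei} and check that it is $2K_2$-free. Let $E$ be a set of $k$ two-element subsets of $[t]$ that includes every $\{i,i+1\}$, with indices modulo $t$. The vertices are the pairs $(e,i)$ with $i\in e\in E$, and two vertices are adjacent when they differ in both coordinates.

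The second coordinate is a $t$-coloring, and the vertices $(\{i,i+1\},i)$ form a clique, so the graph is $t$-chromatic. The first coordinate is a frozen $k$-coloring, so the graph is not $k$-mixing. A vertex anticomplete to an edge with ends $(e,i)$ and $(e',i')$ must be $(e,i')$ or $(e',i)$. If both of these are vertices, then $e=e'=\{i,i'\}$, which is impossible. So the graph is $2K_2$-free.

Now let $k>\binom t2$ and $k\geq t+1$. Let $G$ be $2K_2$-free, with a partition into independent sets $V_1,\ldots,V_t$.

\begin{claim}\label{align}
Every $k$-coloring of $G$ can be transformed into an aligned one by recoloring each vertex at most $t$ times.
\end{claim}

\begin{proof}
This is clear for $t=1$, so let $t\geq2$. Treat $V_1,\ldots,V_t$ in turn. Choose an inclusion-minimal set $R_i$ of colors such that each vertex of $V_i$ fails to see some color of $R_i$. Such a set exists, since no vertex sees its own color. Give each vertex of $V_i$ a color of $R_i$ that it does not see. By minimality, for every $c\in R_i$ some vertex $x_c\in V_i$ sees all colors of $R_i\setminus\{c\}$, and so now has color $c$. Let $Y=\{x_c:c\in R_i\}$.

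Suppose that $|R_i|\geq2$. Since $G$ is $2K_2$-free, the vertices of color $c$ have nested neighborhoods in $Y$. So some vertex $w_c$ of color $c$ is adjacent to all of $Y\setminus\{x_c\}$. For $c\neq d$, the edges $w_cx_d$ and $w_dx_c$ do not induce a $2K_2$, so $w_c$ and $w_d$ are adjacent. The vertices $w_c$ therefore form a clique in $G-V_i$. Hence $|R_i|\leq t-1$ in all cases.

After these steps the coloring $\phi$ satisfies
\[
\sum_{i=1}^t|\phi(V_i)|\leq t(t-1)<2k.
\]
So some color appears on at most one of the sets $V_i$. After renumbering, we may assume that it is absent from $V_1\cup\cdots\cup V_{t-1}$. Give it to all of $V_t$, and apply induction to $G-V_t$ with the other $k-1$ colors. This is possible because $k-1>\binom{t-1}2$ and $k-1\geq t$. A vertex of $V_t$ is recolored at most twice, and any other vertex at most $1+(t-1)$ times.
\end{proof}

By Claim~\ref{align} and Lemma~\ref{rename}, any two $k$-colorings of $G$ are joined by a path along which each vertex is recolored at most $2t+2$ times. This proves Theorem~\ref{main3}.\qed

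\section{Conclusion}

We now know that $f(t)=\binom t2$ for $3\leq t\leq5$, and that $\binom t2$ is the exact threshold for $2K_2$-free graphs for every $t\geq3$. In particular, any example giving a positive answer to Problem~\ref{prob} must have chromatic number at least six and contain an induced $2K_2$. These results suggest that there is no such example.

\begin{problem}
Is $f(t)=\binom t2$ for every $t\geq6$? Is $f$ at least bounded by a polynomial?
\end{problem}

The proof of Theorem~\ref{main1} does not extend directly. For larger $t$ the argument of Claim~\ref{modules} no longer reduces every module to a clique. The color count in Claim~\ref{structure} also no longer prevents a side of one heavy separation from lying inside the separator of another.

\end{document}
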